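\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\udec}{\operatorname{dec}_{\top}}
\newcommand{\ldec}{\operatorname{dec}_{\bot}}
\newcommand{\oc}{\mathcal{C}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title{Factorization in the edgewise subdivision of a 2-Segal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Hackney's theorem that the two d\'ecalages of a 2-Segal set form a strict factorization system on its edgewise subdivision.
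All three are restrictions of one bisimplicial set, and the theorem is read off from a single bijection.
A split coequalizer then yields the expanded category of a unary operadic category satisfying the blow-up axiom.
\end{abstract}

\maketitle

\section{Introduction}

In an operadic category, in the sense of Batanin and Markl \cite{BM15}, every morphism has fibers, but there need be no morphism relating a fiber to the domain.
Prompted by a question of Berger on hypermoment categories \cite{Berger}, Hackney \cite{H} showed how to adjoin such morphisms when each map has exactly one fiber and the blow-up axiom of \cite{BM23} holds.

\begin{theorem}[Hackney; Section~\ref{sec expanded}]\label{thm operadic}
Let $\oc$ be a unary operadic category satisfying the blow-up axiom.
There is a category $\bar\oc$ on the objects of $\oc$ with a strict factorization system $(\fc^\op,\oc)$, where the morphisms $y\to w$ of $\fc^\op$ correspond bijectively to the morphisms of $\oc$ with domain $y$ and fiber $w$.
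\end{theorem}

Behind this lies the main simplicial result of \cite{H}, which concerns the 2-Segal sets, or discrete decomposition spaces, of \cite{DK,GKT}.

\begin{theorem}[Hackney; Section~\ref{sec factorization}]\label{thm simplicial}
Let $X$ be a 2-Segal set.
Then $\sd(X)$ is a category, it has wide subcategories $L\cong\udec(X)^\op$ and $R\cong\ldec(X)$, and both $(L,R)$ and $(R,L)$ are strict factorization systems.
\end{theorem}

The proof of Theorem~\ref{thm simplicial} in \cite{H} has three separate inputs.
The path space criterion \cite{DK,GKT} shows that the d\'ecalages are categories, the edgewise subdivision criterion \cite{BOORS20} shows that $\sd(X)$ is one, and a comparison of pullback squares involving $X_3$ and $X_5$ gives the factorization.
Theorem~\ref{thm operadic} then follows from a correspondence of Garner--Kock--Weber \cite{GKW}, for which a simplicial set is built from $\oc$ and its simplicial identities are verified by hand.

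Here we prove both theorems from the definitions, using none of those results.
There are two simplifications.
First, we let the two copies of $[n]$ in $\sd(X)_n=X([n]^\op\star[n])$ vary independently.
The three inputs above then become cases of one bijection (Lemma~\ref{lem cut}), and the factorizations are the two ways around a square.
Second, we obtain the simplicial set attached to $\oc$ as a quotient of the nerve of $\oc$, so that there are no simplicial identities to verify.

\begin{remark}[Earlier work]
Lemma~\ref{lem cut} is the polygonal form of the 2-Segal condition \cite[Proposition 2.3.2]{DK}, written in two variables.
Its diagonal case is how \cite{BOORS20} shows that $\sd(X)$ is Segal; see also \cite[Lemma 2.1]{KS} and \cite[Lemma 7.2]{H24}.
Our bisimplicial set is Illusie's total d\'ecalage \cite{Illusie} with one variable reversed.
The total d\'ecalage underlies the stable double category of \cite{BOORS18}, and \v{S}t\v{e}p\'an \cite{Stepan} and Juran \cite{Juran} relate double categories with unique corner fillers to factorization systems.
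We do not need to construct a double category.
The factorizations themselves are Hackney's: the two triangles in \eqref{eq square} are his simplices $s_0s_2x$ and $s_1s_3x$.
Finally, the quotient in Section~\ref{sec quotient} is the split coequalizer familiar from Beck's monadicity theorem, suggested by the description in \cite{GKW} of unary operadic categories as algebras for a d\'ecalage monad.
\end{remark}

\subsection*{Outline}
Section~\ref{sec two variables} sets up the bisimplicial set, Section~\ref{sec cut} proves the bijection, and Section~\ref{sec factorization} deduces Theorem~\ref{thm simplicial}.
Operadic categories appear only in Sections~\ref{sec quotient} and~\ref{sec expanded}.

\subsection*{Notation}
We evaluate simplicial sets on arbitrary nonempty finite linear orders.
The join $A\star B$ is $A$ followed by $B$, and $d_\top$, $s_\top$ denote the last face and degeneracy operators.
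Categories are small and are identified with their nerves.
Thus $Z$ is a category when, for each $k\geq1$, splitting off the last edge gives a bijection
\begin{equation}\label{eq segal}
Z_{k+1}\longrightarrow Z_k\times_{Z_0}Z_1 .
\end{equation}
A \emph{strict factorization system} on $Z$ is a pair $(L,R)$ of wide subcategories for which composition $L_1\times_{Z_0}R_1\to Z_1$, $(\ell,r)\mapsto r\circ\ell$, is a bijection.

\section{D\'ecalage in two variables}\label{sec two variables}

The upper d\'ecalage, lower d\'ecalage, and edgewise subdivision of a simplicial set $X$ send $[n]$ to $X([n]\star[0])$, $X([0]\star[n])$, and $X([n]^\op\star[n])$, respectively.
Consider the bisimplicial set
\[
P_{m,n}=X([m]^\op\star[n]),
\qquad
[m]^\op\star[n]=\{\bar m<\dots<\bar0<0<\dots<n\}.
\]
Its two axes and its diagonal are
\[
P_{\bullet,0}=\udec(X)^\op,\qquad
P_{0,\bullet}=\ldec(X),\qquad
\operatorname{diag}P=\sd(X).
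\]
The unique maps $[n]\to[0]$ induce simplicial maps $P_{\bullet,0}\to\sd(X)\leftarrow P_{0,\bullet}$.
These are the identity on vertices, and they are injective because $[n]\to[0]$ has a section.
We identify the two axes with their images $L$ and $R$.

\begin{notation}
A monotone map is written as its list of values.
For $x\in P_{m,n}$ and monotone maps $\alpha$ into $[m]$ and $\beta$ into $[n]$, we write $x(\alpha|\beta)$ for the restriction of $x$ along $(\alpha,\beta)$.
When the lists have equal length this is a simplex of $\sd(X)$, whose $i$th face is found by deleting the $i$th entry from both lists.
It belongs to $L$ if $\beta$ is constant and to $R$ if $\alpha$ is constant.
For example, our identifications read $x(01|0)=x(01|00)$ and $x(1|01)=x(11|01)$.
\end{notation}

\section{Cutting a simplex}\label{sec cut}

We start from the same definition as \cite{H}.

\begin{definition}\label{def 2-segal}
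A simplicial set $X$ is \emph{2-Segal} if both of the following squares are pullbacks whenever $0<i<n$.
\[
\begin{tikzcd}
X_{n+1}\rar{d_0}\dar[swap]{d_{i+1}} & X_n\dar{d_i}
& X_{n+1}\rar{d_\top}\dar[swap]{d_i} & X_n\dar{d_i}\\
X_n\rar[swap]{d_0} & X_{n-1}
& X_n\rar[swap]{d_\top} & X_{n-1}
\end{tikzcd}
\]
\end{definition}

In words: deleting an endpoint $e$ of a linear order $S$, and deleting an interior point of $S\setminus\{e\}$, gives a pullback square.

\begin{lemma}\label{lem cut}
If $X$ is 2-Segal, $0\leq p\leq m$, and $0\leq q\leq n$, then
\begin{align*}
P_{m,n}&\longrightarrow P_{p,q}\times_{P_{0,0}}P_{m-p,n-q}\\
x&\longmapsto\bigl(x(0\cdots p\,|\,0\cdots q),\ x(p\cdots m\,|\,q\cdots n)\bigr)
\end{align*}
is a bijection.
The fiber product consists of the pairs $(a,b)$ with $a(p|q)=b(0|0)$.
\end{lemma}

\begin{proof}
Let $S=[m]^\op\star[n]$, let $I\subseteq S$ be the interval from $\bar p$ to $q$, and let $V=I\setminus\{\bar p,q\}$.
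The assertion is that
\[
\begin{tikzcd}
X(S)\rar\dar & X(I)\dar\\
X(S\setminus V)\rar & X(\{\bar p,q\})
\end{tikzcd}
\]
is a pullback.
This is clear if $S=I$ or $V=\varnothing$.
Otherwise, subdivide the square into a grid: horizontally, shrink $S$ to $I$ one endpoint at a time, and vertically, delete $V$ one point at a time.
Since $\bar p$ and $q$ are never deleted, each point of $V$ is interior for as long as it is present.
So every cell is a square from Definition~\ref{def 2-segal}, and pullbacks paste.
\end{proof}

\section{The factorization system}\label{sec factorization}

\begin{proof}[Proof of Theorem~\ref{thm simplicial}]
The map \eqref{eq segal} for $\sd(X)$, $L$, and $R$ is the bijection of Lemma~\ref{lem cut} with $(m,n;p,q)$ equal to
\[
(k+1,k+1;k,k),\qquad (k+1,0;k,0),\qquad (0,k+1;0,k),
\]
respectively.
So $\sd(X)$ is a category, and $L$ and $R$ are wide subcategories.

For a morphism $x\in P_{1,1}$ of $\sd(X)$, the 2-simplices $x(011|001)$ and $x(001|011)$ are the two triangles of a commutative diagram
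\begin{equation}\label{eq square}
\begin{tikzcd}[column sep=huge,row sep=large]
x(0|0)\ar[r,"{x(01|0)}"]\ar[d,"{x(0|01)}"']\ar[dr,"x"]
& x(1|0)\ar[d,"{x(1|01)}"]\\
x(0|1)\ar[r,"{x(01|1)}"'] & x(1|1)
\end{tikzcd}
\end{equation}
with horizontal arrows in $L$ and vertical arrows in $R$.
By Lemma~\ref{lem cut} for $(1,1;1,0)$, sending $x$ to the path along the top and right is a bijection $P_{1,1}\to L_1\times_{P_{0,0}}R_1$.
Composing that path returns $x$, so composition is the inverse bijection.
Hence $(L,R)$ is a strict factorization system.
The case $(1,1;0,1)$ and the path along the left and bottom give the same for $(R,L)$.
\end{proof}

\section{A quotient of the nerve}\label{sec quotient}

Let $\oc$ be a category with a chosen terminal object in each connected component; these are the \emph{chosen local terminal objects}.
Let $t\colon\oc_n\to\oc_{n+1}$ extend a chain of morphisms by the unique map to such an object.
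This defines a functor $t$ from $\oc$ to $\udec(\oc)=\coprod_z\oc_{/z}$.
Any functor $\varphi\colon\udec(\oc)\to\oc$ likewise consists of maps $\varphi\colon\oc_{n+1}\to\oc_n$, which commute with $d_i$ and $s_i$ for $i\leq n$.

\begin{definition}[{\cite[Definitions 5.1 and 5.3]{H}}]
Such a functor $\varphi$ makes $\oc$ a \emph{unary operadic category} if
\begin{enumerate}
\item[(U1)] $\varphi(\id_z)$ is a chosen local terminal object for every object $z$;
\item[(U2)] $\varphi t=\id$ on $\oc_0$ and $\oc_1$;
\item[(U3)] $\varphi\varphi=\varphi d_\top$ on $\oc_2$ and $\oc_3$.
\end{enumerate}
The object $\varphi(g)$ is the \emph{fiber} of the morphism $g$.
The \emph{blow-up axiom} asks that $\varphi$ be a discrete opfibration.
\end{definition}

Axiom (U2) compares two functors $\oc\to\oc$ on objects and morphisms, and (U3) does the same for two functors $\udec\udec(\oc)\to\oc$.
So both equations hold in all degrees.
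For $\sigma\in\oc_{n+1}$, the chain $\varphi s_\top\sigma$ is $\varphi\sigma$ followed by a map to the fiber of an identity, so (U1) gives $\varphi s_\top=t\varphi$.
Altogether,
\begin{equation}\label{eq split}
\varphi\varphi=\varphi d_\top,\qquad
\varphi t=\id,\qquad
d_\top s_\top=\id,\qquad
\varphi s_\top=t\varphi .
\end{equation}
These are the equations of a split coequalizer.

\begin{proposition}\label{prop quotient}
Let $\oc$ be a unary operadic category, and let $X$ be the coequalizer in simplicial sets of $d_\top,\varphi\colon\udec(\oc)\rightrightarrows\oc$.
There is an isomorphism $\udec(X)\cong\oc$ under which $d_\top\colon X_{n+2}\to X_{n+1}$ becomes $\varphi\colon\oc_{n+1}\to\oc_n$.
If $\oc$ satisfies the blow-up axiom, then $X$ is 2-Segal.
\end{proposition}

\begin{proof}
Write $[\sigma]\in X_{n+1}$ for the class of $\sigma\in\oc_{n+1}$.
The map $X_{n+1}\to\oc_n$, $[\sigma]\mapsto\varphi\sigma$, is well defined by the first equation of \eqref{eq split} and surjective by the second.
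It is injective since the last two give
\[
[\sigma]=[d_\top s_\top\sigma]=[\varphi s_\top\sigma]=[t\varphi\sigma].
\]
As $\varphi$ is a functor, these bijections form an isomorphism $\udec(X)\cong\oc$.
The equation $\varphi d_\top=\varphi\varphi$ identifies the top face.

For $0<i<n$, the squares of Definition~\ref{def 2-segal} are now
\[
\begin{tikzcd}
\oc_n\rar{d_0}\dar[swap]{d_{i+1}} & \oc_{n-1}\dar{d_i}
& \oc_n\rar{\varphi}\dar[swap]{d_i} & \oc_{n-1}\dar{d_i}\\
\oc_{n-1}\rar[swap]{d_0} & \oc_{n-2}
& \oc_{n-1}\rar[swap]{\varphi} & \oc_{n-2}.
\end{tikzcd}
\]
There are two bijections of the form $\oc_k\cong\oc_1\times_{\oc_0}\oc_{k-1}$.
One records the first morphism of a chain $\sigma$ together with $d_0\sigma$.
The other records the composite of $\sigma$ together with $\varphi\sigma$; it is bijective by the blow-up axiom, since a chain lifts uniquely along a discrete opfibration once a lift of its initial object is given.
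Use the first bijection in the left square and the second in the right.
In each case the horizontal maps become projections and the left vertical map becomes $\id\times d_i$, so the square is a pullback.
\end{proof}

\section{Adjoining the fibers}\label{sec expanded}

\begin{proof}[Proof of Theorem~\ref{thm operadic}]
Take $X$ from Proposition~\ref{prop quotient}, and set $\bar\oc=\sd(X)^\op$ and $\fc=\ldec(X)$.
The objects of $\bar\oc$ are the elements of $X_1=\oc_0$.
By Theorem~\ref{thm simplicial}, $\bar\oc$ is a category with strict factorization system $(R^\op,L^\op)=(\fc^\op,\oc)$.
The morphisms of $\fc$ are the elements of $X_2=\oc_1$, and $g\colon y\to z$, viewed in $\fc$, has source $d_2g=\varphi(g)$ and target $d_1g=y$.
It is therefore a morphism $\lr{g}\colon y\to\varphi(g)$ of $\fc^\op$, as required.
\end{proof}

\begin{remark}
Let $x\in X_3=\oc_2$ be the chain consisting of $f$ followed by $g$.
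The top, right, left, and bottom sides of \eqref{eq square} are $d_3x=\varphi(x)$, $d_1x=gf$, $d_0x=g$, and $d_2x=f$.
In $\bar\oc$ that square therefore reads
\[
\lr{g}\circ f=\varphi(x)\circ\lr{gf},
\]
which is the distributive law of \cite[Proposition 9.2]{H}.
\end{remark}

\begin{remark}
Our $\bar\oc$ is the expanded category of \cite{H}.
The simplicial set $U\oc$ used there consists of the chains ending at a chosen local terminal object, with the operators of $\oc$, except that the top face of $t\rho$ is $\varphi s_\top\rho$.
Since $[\varphi s_\top\rho]=[\rho]=[d_\top t\rho]$, passing to classes is a simplicial map $U\oc\to X$.
It is bijective in positive degrees because $\varphi t=\id$, so it induces isomorphisms on $\sd$, $\udec$, and $\ldec$.
\end{remark}

\end{document}
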